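\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cont}{\mathfrak c}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\operatorname{ba}}
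\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\numberwithin{equation}{section}
\title[Nikodym algebras and a problem of Valdivia]
{Increasing covers of Nikodym algebras\protect\\and a problem of Valdivia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
We construct in ZFC an algebra of sets of cardinality continuum which has the Nikodym property and is the union of an increasing sequence of subfamilies, none of which is a Nikodym set. Thus the Nikodym property does not imply the strong Nikodym property. This answers a question asked by Valdivia in 2013. Under the continuum hypothesis we obtain a second counterexample which also has the Grothendieck property. The first construction uses a transfinite system of random coordinates, a successor lemma that prescribes their moments of low degree, and a criterion for the Nikodym property of subalgebras of countable products.
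\end{abstract}
\maketitle

\section{Introduction}

For a Boolean algebra $\cA$, let $\ba(\cA)$ be the Banach space of bounded finitely additive measures on $\cA$, with the variation norm. A family $\cS\subseteq\cA$ is a \emph{Nikodym set} if every sequence in $\ba(\cA)$ which is bounded at each member of $\cS$ is bounded in norm. The algebra has the \emph{Nikodym property} if $\cA$ itself is a Nikodym set. It has the \emph{strong Nikodym property} if every increasing sequence of subfamilies with union $\cA$ has a term which is a Nikodym set. Valdivia \cite{Val79} proved that $\sigma$-algebras have the strong property, and later asked whether every algebra with the Nikodym property has it \cite{Val13}. We give a negative answer in ZFC.

Measures are real-valued, bounded and finitely additive unless more is said; the complex case follows by taking real and imaginary parts. We write $\cont=2^{\aleph_0}$. The main result is as follows.

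\begin{theoremA}
There are an algebra of sets $\cA$ of cardinality $\cont$ with the Nikodym property, subfamilies $\cA_1\subseteq\cA_2\subseteq\cdots$ with union $\cA$, and measures $\mu_{n,k}\in\ba(\cA)$ such that, for every $n$,
\[
\|\mu_{n,k}\|=k\quad(k\geqslant1),\qquad
\lim_{k\to\infty}\mu_{n,k}(a)=0\quad(a\in\cA_n).
\]
In particular, $\cA$ does not have the strong Nikodym property.
\end{theoremA}

Earlier work on the question produced positive results for particular algebras. Schachermayer \cite{Sch} showed that the Jordan measurable subsets of $[0,1]$ have the Nikodym property, and Valdivia \cite{Val13} proved the strong property for Jordan algebras in every finite dimension. The still stronger web Nikodym property was established for $\sigma$-algebras by K\k{a}kol and L\'opez-Pellicer \cite{KLP} and by L\'opez-Alfonso, Mas and Moll \cite{LMM}, and for Jordan algebras by L\'opez-Alfonso \cite{LA}. Ferrando, L\'opez-Alfonso and L\'opez-Pellicer \cite{FLL} found a class of rings in which these properties coincide. The general question is recorded as open in the survey \cite{Survey}, and we know of no earlier counterexample, even under additional axioms.

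An algebra has the \emph{Grothendieck property} if every bounded sequence of measures which tends to zero at each of its elements is weakly null. The Nikodym and Grothendieck properties together are equivalent to the validity of the Vitali--Hahn--Saks theorem \cite{Sch}. The algebra of Theorem~A fails the Grothendieck property. Under the continuum hypothesis, even the two properties together are insufficient.

\begin{theoremB}
Assume CH. There is an algebra of sets which has the Nikodym and Grothendieck properties, but not the strong Nikodym property.
\end{theoremB}

\subsection*{The construction}
We first build an algebra $\cM$ with the Nikodym property, an unbounded sequence of measures on $\cM$, and families $\cS_r\subseteq\cM$ for $r\geqslant1$. Each $\cS_r$ norms all measures on $\cM$, up to a factor $8$. Nevertheless, the unbounded sequence tends to zero at every Boolean combination of fewer than $r$ members of $\cS_r$. The algebra $\cA$ consists of sequences in $\cM$ whose terms become simpler and simpler in terms of these families. The norming property gives the Nikodym property of $\cA$, and the convergence gives the cover.

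The families come from a recursion of length $\cont$ with two kinds of stages. A detecting stage adds a thin random subset of a given set, and so detects a prescribed measure. A sharing stage adds $4r+1$ sets whose average indicator is uniformly close to the indicator of a given set. In both cases the moments of low degree are prescribed. As a result, one fixed signed measure continues to vanish on all sufficiently simple combinations of the shares.

\subsection*{Relation to earlier constructions}
The recursion resembles that of Kania and K\k{a}kol \cite{KK}, who used theirs under diamond to obtain a space $C_p(K)$ without infinite-dimensional separable quotients. Their successor step adds one coordinate which detects a predicted sequence of measures and preserves all the limits arranged earlier. In Theorem~A we preserve exact cancellations instead. Prediction becomes unnecessary, because only absolutely continuous measures have to be detected, and their densities appear at intermediate stages. Theorem~B is closer to \cite{KK}: each step works for all measures with a given trace on a countable algebra, and requirements pass through countable limits modulo finite sets. No theorem of \cite{KK} is used.

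Several other ingredients have known antecedents. The mechanism of Lemma~\ref{lem:gauge} is the one behind the Nikodym property of the sets of density zero \cite{DFP}. Confining almost all coordinates of a product to a dense subspace is a standard way to obtain metrisable (LF)-spaces \cite{SN}. Disjointly supported distributions with the same moments of low degree are familiar from secret sharing; see \cite{BIVW}. Sets balanced against Rademacher functions, which we use for Theorem~B, go back to Talagrand \cite{Tal}.

Section~\ref{sec:prelim} proves the product criteria. Sections~\ref{sec:system}--\ref{sec:A} carry out the construction and prove Theorem~A. Section~\ref{sec:CH} proves Theorem~B, and Section~\ref{sec:further} records further properties of the first example.

\section{Products and preliminary facts}\label{sec:prelim}

We use $\N=\{1,2,\ldots\}$, and ``almost all'' means all but finitely many. Since $\sup_a|\nu(a)|\geqslant\|\nu\|/2$, every measure $\nu$ satisfies
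\begin{equation}\label{eq:norming}
|\nu(a)|\geqslant\tfrac38\|\nu\|\quad\text{for some }a.
\end{equation}
A Boolean algebra has the \emph{interpolation property} if, whenever $x^j\leqslant x^{j+1}\leqslant y^{j+1}\leqslant y^j$ for all $j$, some element lies above all the $x^j$ and below all the $y^j$. We use three classical results.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} An algebra with the interpolation property has the Nikodym and Grothendieck properties (Seever \cite{Seever}). This includes all $\sigma$-algebras.
\item\label{F2} If measures $\tau_n$ on $\mathcal P(\N)$ satisfy $\tau_n(M)\to0$ for every $M\subseteq\N$, then $\sum_m|\tau_n(\{m\})|\to0$ (Phillips's lemma; see \cite[Chapter~I]{DU}).
\item\label{F3} Let $\lambda$ be a countably additive probability on a $\sigma$-algebra $\Sigma$. Every $\nu\in\ba(\Sigma)$ has the form $h\lambda+\nu_s$, where $h\in L_1(\lambda)$ and, for each $\delta>0$, the variation of $\nu_s$ vanishes outside a set of $\lambda$-measure less than $\delta$. This combines the Lebesgue decomposition with that of Yosida and Hewitt \cite[Section~1]{YH}.
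\end{enumerate}

If $\cB$ is an algebra of subsets of $X$, we regard $\cB^\N$ as an algebra of subsets of $\N\times X$. For $M\subseteq\N$, put $[M]=M\times X$. A subalgebra $\cA\subseteq\cB^\N$ is \emph{diagonally closed} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item it contains every $[M]$ and every sequence with almost all terms empty;
\item for all $a^1,a^2,\ldots\in\cA$ there are indices $j(m)\to\infty$ such that $(a^{j(m)}_m)_m\in\cA$.
\end{enumerate}

For such algebras, it is enough to detect one measure on each factor.

\begin{lemma}\label{lem:product}
Let $\cA\subseteq\cB^\N$ be diagonally closed.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\cB$ has the Nikodym property and that, for all $\tau_m\in\ba(\cB)$ and all positive $t_m\to0$, some $a\in\cA$ satisfies $|\tau_m(a_m)|\geqslant t_m\|\tau_m\|$ for almost all $m$. Then $\cA$ has the Nikodym property.
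\item Suppose that $\cB$ has the Grothendieck property and that, for all $\tau_m\in\ba(\cB)$, some $a\in\cA$ satisfies $|\tau_m(a_m)|\geqslant\|\tau_m\|/4$ for almost all $m$. Then $\cA$ has the Grothendieck property.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal of sequences with almost all terms empty. We first check that $\cA/\mathcal I$ has the interpolation property. Suppose that $x^j\subseteq x^{j+1}\subseteq y^{j+1}\subseteq y^j$ modulo $\mathcal I$. Apply (b) to
\[
a^j=\bigcup_{l\leqslant j}(x^l\cap y^1\cap\cdots\cap y^l),
\]
and call the resulting element $a$. Whenever $j(m)\geqslant i$, we have
\[
x^i_m\cap y^1_m\cap\cdots\cap y^i_m\subseteq a_m\subseteq y^i_m\cup\bigcup_{l<i}x^l_m.
\]
For fixed $i$ and almost all $m$, the outer sets are $x^i_m$ and $y^i_m$. Thus $a$ interpolates, and \ref{F1} applies to $\cA/\mathcal I$.

For $\nu\in\ba(\cA)$, let $\nu^{(m)}\in\ba(\cB)$ be its restriction to the $m$th factor. Then $\sum_m\|\nu^{(m)}\|\leqslant\|\nu\|$. Put
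\[
\nu^{\mathrm f}(a)=\sum_m\nu^{(m)}(a_m),\qquad \nu^\infty=\nu-\nu^{\mathrm f}.
\]
The measure $\nu^\infty$ vanishes on $\mathcal I$, so it belongs to the canonical isometric copy of $\ba(\cA/\mathcal I)$.

(i) Let $(\nu_n)$ be pointwise bounded on $\cA$. For fixed $a\in\cA$, the measures $M\mapsto\nu_n(a\cap[M])$ are pointwise bounded on $\mathcal P(\N)$. By \ref{F1},
\begin{equation}\label{eq:rowbound}
\sup_n\sum_m|\nu_n^{(m)}(a_m)|<\infty\qquad(a\in\cA).
\end{equation}
Suppose that $\sup_n\sum_m\|\nu_n^{(m)}\|=\infty$. For each $m$, the Nikodym property of $\cB$ gives $\sup_n\|\nu_n^{(m)}\|<\infty$. We can therefore partition $\N$ into consecutive finite intervals $I_j$ and choose $n_j$ with $\sum_{m\in I_j}\|\nu_{n_j}^{(m)}\|\geqslant j^2$. Apply the hypothesis with $\tau_m=\nu_{n_j}^{(m)}$ and $t_m=1/j$ for $m\in I_j$. The resulting $a$ satisfies $\sum_{m\in I_j}|\nu_{n_j}^{(m)}(a_m)|\geqslant j$ for large $j$, contrary to \eqref{eq:rowbound}. Hence $(\nu_n^{\mathrm f})$ is norm bounded. It follows that $(\nu_n^\infty)$ is pointwise bounded, and so norm bounded by \ref{F1}.

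(ii) Let $(\nu_n)$ be bounded and pointwise null on $\cA$. Applying \ref{F2} to the same measures on $\mathcal P(\N)$ gives
\begin{equation}\label{eq:rownull}
\lim_n\sum_m|\nu_n^{(m)}(a_m)|=0\qquad(a\in\cA).
\end{equation}
Thus $(\nu_n^{\mathrm f})$ is pointwise null. So is the bounded sequence $(\nu_n^\infty)$, which is then weakly null by \ref{F1}.

We claim that $\sup_n\sum_{m>p}\|\nu_n^{(m)}\|\to0$ as $p\to\infty$. Otherwise, since each of these series converges, there are $\eps>0$, consecutive finite intervals $I_j$ and indices $n_1<n_2<\cdots$ with $\sum_{m\in I_j}\|\nu_{n_j}^{(m)}\|>\eps$. The hypothesis, applied to $\tau_m=\nu_{n_j}^{(m)}$ for $m\in I_j$, contradicts \eqref{eq:rownull}. Finally, each sequence $(\nu_n^{(m)})_n$ is weakly null by the Grothendieck property of $\cB$. The claim now shows that $(\nu_n^{\mathrm f})$ is weakly null.
\end{proof}

A \emph{gauge} on $\cB$ is a function $\gamma:\cB\to[0,\infty]$ such that
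\[
\gamma(\varnothing)=0,\qquad \gamma(X\setminus a)=\gamma(a),\qquad
\gamma(a\cup b)\leqslant\gamma(a)+\gamma(b).
\]
It need not be monotone. The following consequence of Lemma~\ref{lem:product} will be used twice.

\begin{lemma}\label{lem:gauge}
Let $\cB$ have the Nikodym property, and let $\gamma_m$ be gauges on $\cB$. Suppose that for every $\eps>0$ there is $c(\eps)>0$ such that, for all $m$ and $\tau\in\ba(\cB)$, some $b\in\cB$ satisfies
\[
\gamma_m(b)\leqslant\eps,\qquad |\tau(b)|\geqslant c(\eps)\|\tau\|.
\]
Then $\{a\in\cB^\N:\gamma_m(a_m)\to0\}$ is an algebra with the Nikodym property.
\end{lemma}
\begin{proof}
The gauge axioms show that this family is an algebra satisfying (a). Given its members $a^j$, choose $m_1<m_2<\cdots$ with $\gamma_m(a^j_m)\leqslant1/j$ for $m\geqslant m_j$. Taking $j(m)=j$ for $m_j\leqslant m<m_{j+1}$, and $j(m)=1$ for $m<m_1$, proves (b).

Given $\tau_m$ and $t_m\to0$, choose $p_1<p_2<\cdots$ with $t_m\leqslant c(1/j)$ for $m\geqslant p_j$. For $p_j\leqslant m<p_{j+1}$, take $a_m$ with $\gamma_m(a_m)\leqslant1/j$ and $|\tau_m(a_m)|\geqslant c(1/j)\|\tau_m\|$. This verifies the hypothesis of Lemma~\ref{lem:product}(i).
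\end{proof}

For the rest of the paper, put
\[
\Omega=\{-1,1\}^\N\times[0,1)^{\cont}.
\]
Let $\Sigma$ be the product $\sigma$-algebra, not completed, and let $\lambda$ be the product of the uniform probabilities. Denote the coordinates by $\chi_k$ for $k\in\N$ and by $U_\xi$ for $\xi<\cont$. Let $\Sigma_\xi$ be the $\sigma$-algebra generated by all the $\chi_k$ and the $U_\eta$ with $\eta<\xi$. Then $|\Sigma|=\cont$, and $U_\xi$ is independent of $\Sigma_\xi$. Every $\Sigma$-measurable real function depends on countably many coordinates. Since $\cont$ has uncountable cofinality, it is $\Sigma_\xi$-measurable for some $\xi<\cont$.

\section{The successor lemma and the transfinite system}\label{sec:system}

At each stage we add a random vector $z$ of bits and a nearby real vector $y$. The bits define the new sets. The vector $y$ carries the corrections needed to preserve cancellation at later stages.

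\subsection{The successor extension}

Fix integers $r\geqslant0$ and $n\geqslant1$, and put $N=4r+1$. For $e\in\{0,1\}$, let $Y^e$ be the finite set of pairs $(z,y)\in\{0,1\}^N\times[0,1]^N$ such that
\[
|\{j:z_j\neq e\}|\leqslant r,\qquad
|y_j-z_j|\in\Bigl\{0,\frac1{n^2},\frac2{n^2},\ldots,\frac n{n^2}\Bigr\}\quad(j\leqslant N).
\]
Let $D^e$ be the uniform probability on $Y^e$. Let $V$ be the space of real polynomials in $(z,y)$ which are multilinear of total degree at most $r$ in $z$, and have degree at most $n$ in each $y_j$. Here \emph{multilinear} means of degree at most one in each variable.

The next lemma shows that a small admixture of $D^{1-e}$ can be imitated on $V$ without leaving $Y^e$.

\begin{lemma}\label{lem:successor}
There is $\theta=\theta(r,n)\in(0,1/n]$ such that, whenever $e\in\{0,1\}$ and $|t-e|\leqslant\theta$, some probability $P^e_t$ on $Y^e$ satisfies
\[
P^e_t(f)=(1-t)D^0(f)+tD^1(f)\qquad(f\in V).
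\]
\end{lemma}
\begin{proof}
We show that restriction to $Y^e$ is injective on $V$. The substitution $(z,y)\mapsto(1-z,1-y)$ reduces this to $e=0$. Let $f\in V$ vanish on $Y^0$, and fix $z$ with at most $r$ nonzero entries. The polynomial $f(z,\cdot)$ vanishes on a product of sets with $n+1$ points each, so it is zero. Consequently, the coefficient $p(z)$ of any monomial in $y$ vanishes at all such $z$. If $p\neq0$, choose a set $J$, minimal under inclusion, for which $\prod_{j\in J}z_j$ occurs in $p$. Then $|J|\leqslant r$ and $p(\one_J)\neq0$, a contradiction. Thus $f=0$.

It follows that the functional $D^1-D^0$ on $V$ is represented by a signed measure $\sigma^e$ on $Y^e$. Its total mass is zero, because $1\in V$. Put $P^e_t=D^e+(t-e)\sigma^e$. This measure has mass one and the required values on $V$. Since $D^e$ charges every point of the finite set $Y^e$, the measure $P^e_t$ is positive when $|t-e|$ is small enough.
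\end{proof}

Fix these numbers and probabilities for all $r$ and $n$.

\subsection{The system and its cancellations}

For each $\xi<\cont$ we define a quadruple $(r_\xi,n_\xi,b_\xi,F_\xi)$, where $b_\xi\in\Sigma_\xi$ and $F_\xi\subseteq\xi$ is finite. We also define a $\Sigma_{\xi+1}$-measurable map $(z_\xi,y_\xi)$ from $\Omega$ into $Y^0\cup Y^1$. At stage $\xi$, the symbols $Y^e,D^e,V,P^e_t$ and $\theta$ refer to the parameters $(r_\xi,n_\xi)$. Write
\[
N_\xi=4r_\xi+1,\qquad Z_{\xi,j}=\{z_{\xi,j}=1\}\quad(j\leqslant N_\xi).
\]
A finite set $F$ of stages is \emph{closed} if $F_\xi\subseteq F$ for all $\xi\in F$. Finite unions of closed sets are closed. Let $\cZ(F)$ be the finite algebra generated by the sets $Z_{\xi,j}$ with $\xi\in F$, and put
\[
w(F)=\sum_{\xi\in F}\frac{N_\xi}{n_\xi}.
\]

A \emph{task} is a quadruple $(r,n,b,F)$, where $r\geqslant0$ and $n\geqslant1$ are integers, $b\in\Sigma$, and $F\subseteq\cont$ is finite. It is \emph{valid at $\xi$} if one of the following holds:
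\begin{enumerate}[label=\textup{(\roman*)}]
\item $r=0$, $b\in\Sigma_\xi$ and $F=\varnothing$;
\item $r\geqslant1$, $F\subseteq\xi$ is closed, $b\in\cZ(F)$ and $w(F)\leqslant\theta(r,n)$.
\end{enumerate}
Validity depends only on the stages below $\xi$, and persists at later stages. There are $\cont$ tasks. List them in order type $\cont$ so that each occurs $\cont$ times, and hence unboundedly often. Let $(r_\xi,n_\xi,b_\xi,F_\xi)$ be the $\xi$th task if it is valid at $\xi$, and $(0,1,\varnothing,\varnothing)$ otherwise. We now specify a function $g_\xi$ and the conditional law of $(z_\xi,y_\xi)$ given $\Sigma_\xi$.

At a \emph{detecting stage}, where $r_\xi=0$, let $g_\xi$ be the constant $\theta$. The law is $(1-\theta)D^0+\theta D^1$ on $b_\xi$, and $P^0_\theta$ off $b_\xi$. Here $N_\xi=1$, and the only bit equals $e$ on $Y^e$. Therefore
\begin{equation}\label{eq:detect}
\E(z_{\xi,1}\mid\Sigma_\xi)=\theta(0,n_\xi)\one_{b_\xi}.
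\end{equation}

At a \emph{sharing stage}, where $r_\xi\geqslant1$, write $\one_{b_\xi}=\varphi((z_\eta)_{\eta\in F_\xi})$, with $\varphi$ a $\{0,1\}$-valued function on the whole discrete cube of the appropriate dimension. Extend $\varphi$ to a multilinear polynomial and put
\[
g_\xi=\varphi((y_\eta)_{\eta\in F_\xi}).
\]
On the solid cube, $\varphi$ takes values in $[0,1]$ and is affine in each variable, so it is $1$-Lipschitz in each variable. Since $|y_{\eta,j}-z_{\eta,j}|\leqslant1/n_\eta$, we obtain
\[
|g_\xi-\one_{b_\xi}|\leqslant w(F_\xi)\leqslant\theta.
\]
We may thus take the law at $\omega\in\Omega$ to be $P^e_t$, where $e=\one_{b_\xi}(\omega)$ and $t=g_\xi(\omega)$.

In both cases the law takes finitely many values, on sets from $\Sigma_\xi$. On each of these sets, realise it as a function of $U_\xi$ by cutting $[0,1)$ into half-open intervals of the required lengths. This completes the recursion. At a sharing stage, $(z_\xi,y_\xi)$ lies in $Y^1$ on $b_\xi$ and in $Y^0$ elsewhere. Hence
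\begin{equation}\label{eq:share}
\Bigl|\one_{b_\xi}-\frac1{N_\xi}\sum_{j\leqslant N_\xi}\one_{Z_{\xi,j}}\Bigr|
\leqslant\frac{r_\xi}{N_\xi}\leqslant\frac14
\quad\text{everywhere on }\Omega.
\end{equation}
At every stage, the set $F_\xi\cup\{\xi\}$ is closed, and Lemma~\ref{lem:successor} gives
\begin{equation}\label{eq:moments}
\E\bigl(f(z_\xi,y_\xi)\mid\Sigma_\xi\bigr)
=D^0(f)+\bigl(D^1(f)-D^0(f)\bigr)g_\xi\qquad(f\in V).
\end{equation}

The right side of \eqref{eq:moments} is affine in $g_\xi$ for every $f\in V$. This keeps degrees under control when the stages are integrated out one after another.

\begin{lemma}\label{lem:cancel}
Let $F$ be closed, with $w(F)\leqslant1$. For $\xi\in F$, let $J_\xi\subseteq\{1,\ldots,N_\xi\}$ have at most $r_\xi$ elements. If $b$ belongs to the algebra generated by $\{Z_{\xi,j}:\xi\in F,\ j\in J_\xi\}$, then
\[
\int_b\chi_1\,d\lambda=0.
\]
\end{lemma}
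\begin{proof}
If $\eta\in F_\xi$, then $1/n_\eta\leqslant w(F_\xi)\leqslant\theta(r_\xi,n_\xi)\leqslant1/n_\xi$. Thus each $\xi\in F$ with $\eta\in F_\xi$ contributes at least $1/n_\eta$ to $w(F)$, and
\begin{equation}\label{eq:children}
|\{\xi\in F:\eta\in F_\xi\}|\leqslant n_\eta\qquad(\eta\in F).
\end{equation}

Write $F=\{\xi_1<\cdots<\xi_p\}$. For $q=p,p-1,\ldots,0$ we construct a polynomial $H_q$ in the variables $z_{\xi_i,j}$ with $j\in J_{\xi_i}$ and $y_{\xi_i,j}$ with $j\leqslant N_{\xi_i}$, where $i\leqslant q$, such that
\begin{enumerate}
\item $H_q$ is multilinear in the $z$-variables;
\item its degree in $y_{\xi_i,j}$ is at most $|\{l>q:\xi_i\in F_{\xi_l}\}|$;
\item $\int\chi_1H_q\,d\lambda=\int_b\chi_1\,d\lambda$.
\end{enumerate}
For $H_p$ take a multilinear polynomial in the $z$-variables which represents $\one_b$.

Given $H_q$ with $q\geqslant1$, put $\xi=\xi_q$ and write
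\[
H_q=\sum_\alpha A_\alpha f_\alpha(z_\xi,y_\xi),
\]
where the $f_\alpha$ are distinct monomials and the $A_\alpha$ are polynomials in the variables of the earlier stages. The $A_\alpha$ inherit the degree bounds (1) and (2). Each $f_\alpha$ has total degree at most $|J_\xi|\leqslant r_\xi$ in $z_\xi$. By (2) and \eqref{eq:children}, it has degree at most $n_\xi$ in each $y_{\xi,j}$. Hence $f_\alpha\in V$. Put
\[
H_{q-1}=\sum_\alpha A_\alpha\Bigl(D^0(f_\alpha)+\bigl(D^1(f_\alpha)-D^0(f_\alpha)\bigr)g_\xi\Bigr).
\]
The functions $\chi_1A_\alpha$ are $\Sigma_\xi$-measurable, so \eqref{eq:moments} gives (3). The function $g_\xi$ is a multilinear polynomial in the variables $y_{\eta,j}$ with $\eta\in F_\xi$, and $F_\xi\subseteq\{\xi_1,\ldots,\xi_{q-1}\}$ because $F$ is closed. The degree in each of these variables rises by at most one, and no other degree rises. This gives (1) and (2).

Finally, $H_0$ is constant and $\int\chi_1\,d\lambda=0$.
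\end{proof}

\section{From cancellation to norming families}\label{sec:norming}

For $k\in\N$ and $a\in\Sigma$, put
\[
\gamma_k(a)=\inf\{w(F)+k\lambda(a\sd b):F\text{ closed},\ b\in\cZ(F)\}.
\]
This is a gauge, since unions of two closed sets are closed and $w$ is subadditive. Taking $F=\varnothing$ shows that $\gamma_k(a)\leqslant k\lambda(a)$. Define
\[
\cM=\{a\in\Sigma^\N:\gamma_k(a_k)\to0\}.
\]
The detecting stages make this algebra large enough.

\begin{proposition}\label{prop:M}
The algebra $\cM$ has the Nikodym property.
\end{proposition}
\begin{proof}
Fix $\eps>0$ and an integer $n\geqslant2/\eps$, and put $\theta=\theta(0,n)$. We verify the hypothesis of Lemma~\ref{lem:gauge} with $c(\eps)=\theta/8$.

Let $k\in\N$ and $\nu\in\ba(\Sigma)$, with $\|\nu\|=1$. Write $\nu=h\lambda+\nu_s$ as in \ref{F3}. Choose $d\in\Sigma$ such that
\[
|\nu_s|(\Omega\setminus d)=0,\qquad k\lambda(d)\leqslant\frac\eps2,\qquad
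\int_d|h|\,d\lambda\leqslant\frac\theta8.
\]
If $\|\nu_s\|>1/2$, there is a measurable $a\subseteq d$ with $|\nu_s(a)|\geqslant1/4$. Then $\gamma_k(a)\leqslant\eps$ and $|\nu(a)|\geqslant1/4-\theta/8\geqslant\theta/8$.

Otherwise $\|h\|_1\geqslant1/2$. Replacing $\nu$ by $-\nu$ if necessary, assume that $\int h^+\,d\lambda\geqslant1/4$. Choose a stage $\xi$ such that $h$ is $\Sigma_\xi$-measurable and the $\xi$th task is $(0,n,\{h>0\},\varnothing)$. This task is valid at $\xi$, and \eqref{eq:detect} gives
\[
\int_{Z_{\xi,1}}h\,d\lambda=\theta\int h^+\,d\lambda\geqslant\frac\theta4.
\]
For $a=Z_{\xi,1}\setminus d$ we have $\nu(a)=\int_ah\,d\lambda\geqslant\theta/8$. The set $\{\xi\}$ is closed, so $\gamma_k(a)\leqslant1/n+k\lambda(d)\leqslant\eps$.
\end{proof}

For $r\geqslant1$, let $\cS_r$ consist of the sequences $s\in\Sigma^\N$ for which one can choose, for almost all $k$, a stage $\xi_k$ with $r_{\xi_k}=r$ and an index $j_k\leqslant4r+1$ so that
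\begin{equation}\label{eq:S}
w(F_{\xi_k}\cup\{\xi_k\})\longrightarrow0,\qquad
k\lambda(s_k\sd Z_{\xi_k,j_k})\longrightarrow0.
\end{equation}
Clearly $\cS_r\subseteq\cM$. The sharing stages make each of these families norming.

\begin{lemma}\label{lem:shares}
For every $r\geqslant1$ and $\nu\in\ba(\cM)$, some $s\in\cS_r$ satisfies $|\nu(s)|\geqslant\|\nu\|/8$.
\end{lemma}
\begin{proof}
Choose $a\in\cM$ as in \eqref{eq:norming}. There are closed sets $G_k$ and sets $b_k\in\cZ(G_k)$ with
\[
w(G_k)\longrightarrow0,\qquad k\lambda(d_k)\longrightarrow0,
\qquad\text{where }d_k=a_k\sd b_k.
\]
Choose $k_0$ such that $w(G_k)\leqslant\theta(r,1)$ for $k\geqslant k_0$. For these $k$, let $n(k)$ be the largest $n\leqslant k$ with $w(G_k)\leqslant\theta(r,n)$. Then $n(k)\to\infty$. The task $(r,n(k),b_k,G_k)$ is valid at all stages above $G_k$, so it is performed at some stage $\xi_k$.

Put $N=4r+1$. For $j\leqslant N$, define
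\[
s^j_k=(Z_{\xi_k,j}\setminus d_k)\cup(a_k\cap d_k)\quad(k\geqslant k_0),
\qquad s^j_k=a_k\quad(k<k_0).
\]
We have $w(G_k\cup\{\xi_k\})=w(G_k)+N/n(k)\to0$ and $s^j_k\sd Z_{\xi_k,j}\subseteq d_k$. Thus $s^j\in\cS_r$. Moreover,
\[
\Bigl|\one_a-\frac1N\sum_{j\leqslant N}\one_{s^j}\Bigr|\leqslant\frac14
\quad\text{everywhere on }\N\times\Omega.
\]
Indeed, the left side vanishes at $(k,\omega)$ if $k<k_0$ or $\omega\in d_k$, and \eqref{eq:share} applies at the remaining points. Integration against $\nu$ gives
\[
\max_j|\nu(s^j)|\geqslant|\nu(a)|-\tfrac14\|\nu\|\geqslant\tfrac18\|\nu\|.\qedhere
\]
\end{proof}

For $a\in\cM$, put
\[
\Gamma(a)=\inf\Bigl\{\sum_{i=1}^l\frac1{r(i)}:
a\text{ is a Boolean combination of }s^1\in\cS_{r(1)},\ldots,s^l\in\cS_{r(l)}\Bigr\}.
\]
We allow $l=0$, which represents the empty set and its complement, and we put $\inf\varnothing=\infty$. Concatenating lists shows that $\Gamma$ is a gauge on $\cM$. Elements of small gauge inherit the cancellation of Lemma~\ref{lem:cancel}.

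\begin{lemma}\label{lem:small}
If $a\in\cM$ and $\Gamma(a)<1$, then $k\int_{a_k}\chi_1\,d\lambda\to0$.
\end{lemma}
\begin{proof}
Write $a$ as a Boolean combination of $s^i\in\cS_{r(i)}$, $i\leqslant l$, where $\sum_i1/r(i)<1$. Let $\xi^i_k$ and $j^i_k$ witness \eqref{eq:S} for $s^i$. For large $k$, let $b_k$ be the same Boolean combination of the sets $Z_{\xi^i_k,j^i_k}$, and put
\[
G_k=\bigcup_{i\leqslant l}\bigl(F_{\xi^i_k}\cup\{\xi^i_k\}\bigr).
\]
The set $G_k$ is closed, and $w(G_k)\leqslant1$ for almost all $k$. For $\xi\in G_k$, put $J_\xi=\{j^i_k:\xi^i_k=\xi\}$. The equality $\xi^i_k=\xi$ forces $r(i)=r_\xi$, and a given value $r\geqslant1$ occurs fewer than $r$ times among the $r(i)$. Hence $|J_\xi|\leqslant r_\xi$. By Lemma~\ref{lem:cancel}, $\int_{b_k}\chi_1\,d\lambda=0$ for almost all $k$. For those $k$,
\[
k\Bigl|\int_{a_k}\chi_1\,d\lambda\Bigr|
\leqslant k\lambda(a_k\sd b_k)
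\leqslant\sum_{i\leqslant l}k\lambda(s^i_k\sd Z_{\xi^i_k,j^i_k}),
\]
and the last sum tends to zero.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We now apply the product criterion a second time, with $\cM$ as the factor.

\begin{proof}[Proof of Theorem A]
Put
\[
\cA=\{(a^m)_m\in\cM^\N:\Gamma(a^m)\to0\}.
\]
This is an algebra of subsets of $\N\times\N\times\Omega$. It contains a copy of $\Sigma$ on each set $\{m\}\times\{k\}\times\Omega$ and is contained in $\Sigma^{\N\times\N}$, so it has cardinality $\cont$.

The algebra $\cM$ has the Nikodym property by Proposition~\ref{prop:M}. Since $\Gamma\leqslant1/r$ on $\cS_r$, Lemma~\ref{lem:shares} verifies the hypothesis of Lemma~\ref{lem:gauge} for the constant sequence of gauges $\Gamma$, with $c(\eps)=1/8$. Thus $\cA$ has the Nikodym property.

Define
\[
\cA_n=\{a\in\cA:\Gamma(a^m)<1\text{ for all }m\geqslant n\},\qquad
\mu_{n,k}(a)=k\int_{a^n_k}\chi_1\,d\lambda.
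\]
The families $\cA_n$ increase and cover $\cA$. The measure $\mu_{n,k}$ is a copy of $k\chi_1\lambda$ on $\{n\}\times\{k\}\times\Omega$, so its norm is $k$. If $a\in\cA_n$, then $\Gamma(a^n)<1$, and Lemma~\ref{lem:small} gives $\mu_{n,k}(a)\to0$ as $k\to\infty$. In particular, no $\cA_n$ is a Nikodym set.
\end{proof}

\section{The Grothendieck property and the continuum hypothesis}\label{sec:CH}

This section uses only Section~\ref{sec:prelim}. Call $a\in\Sigma$ \emph{balanced} if $\int_a\chi_k\,d\lambda=0$ for almost all $k$. A finite subalgebra of $\Sigma$ is \emph{balanced} if all its atoms, and hence all its members, are balanced.

Any set of positive measure leaves enough room to restore balance. The lower estimate in the following proof is the classical local Khintchine inequality; see \cite[Chapter~V]{Zyg}.

\begin{lemma}\label{lem:balance}
Let $u,d\in\Sigma$ be disjoint, with $\lambda(d)>0$. There is a measurable $v\subseteq d$ such that $u\cup v$ is balanced.
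\end{lemma}
\begin{proof}
The products $\chi_j\chi_k$, $j<k$, are orthonormal. By Bessel's inequality there is $K$ with
\[
\sum_{K\leqslant j<k}\Bigl(\int_d\chi_j\chi_k\,d\lambda\Bigr)^2\leqslant\frac{\lambda(d)^2}{16}.
\]
For a finite sum $f=\sum_{k\geqslant K}c_k\chi_k$, expansion of the square and the Cauchy--Schwarz inequality give $\int_df^2\,d\lambda\geqslant\frac12\lambda(d)\|c\|_2^2$. We also have $\int f^4\,d\lambda\leqslant3\|c\|_2^4$ and
\[
\int_df^2\,d\lambda\leqslant\Bigl(\int_d|f|\,d\lambda\Bigr)^{2/3}\Bigl(\int f^4\,d\lambda\Bigr)^{1/3}.
\]
Hence $\int_d|f|\,d\lambda\geqslant\kappa\|c\|_2$, where $\kappa>0$ depends only on $\lambda(d)$.

The numbers $\alpha_k=-\int_u\chi_k\,d\lambda-\frac12\int_d\chi_k\,d\lambda$ are square summable. Increase $K$ so that $\sum_{k\geqslant K}\alpha_k^2\leqslant\kappa^2/4$. The functional $f\mapsto\sum_kc_k\alpha_k$ then has norm at most $1/2$ on a subspace of $L_1(d)$. By the Hahn--Banach theorem, there is a measurable $h$ with $|h|\leqslant1/2$ and $\int_dh\chi_k\,d\lambda=\alpha_k$ for $k\geqslant K$. Choose $\xi$ such that $d$ and $h$ are $\Sigma_\xi$-measurable, and put $v=d\cap\{U_\xi<\frac12+h\}$. For $k\geqslant K$, independence gives
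\[
\int_v\chi_k\,d\lambda=\int_d\bigl(\tfrac12+h\bigr)\chi_k\,d\lambda=-\int_u\chi_k\,d\lambda.\qedhere
\]
\end{proof}

Let $\cC$ be the countable algebra generated by the sets $\{\chi_k=1\}$. We place the correction inside a member of $\cC$. Its effect on a measure is then controlled by the trace of the variation on $\cC$, and there are only $\cont$ such traces.

\begin{lemma}\label{lem:CHstep}
Let $\cF$ be a finite balanced algebra, let $b\in\Sigma$, and let $\tau$ be a finitely additive probability on $\cC$. There are a finite balanced algebra $\cF'\supseteq\cF$ and sets $a\in\cF'$ and $c\in\cC$ such that $a\sd b\subseteq c$ and $\tau(c)\leqslant1/8$.
\end{lemma}
\begin{proof}
The signs $\chi_1,\ldots,\chi_l$ divide $\Omega$ into $2^l$ cells of equal measure. An atom $x$ of $\cF$ with $\lambda(x)>0$ meets at least $2^l\lambda(x)$ of them in positive measure. One of these cells, say $c_x$, has $\tau(c_x)\leqslant2^{-l}/\lambda(x)$. For large $l$, the union $c$ of the $c_x$ satisfies $\tau(c)\leqslant1/8$.

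For each such atom, apply Lemma~\ref{lem:balance} to $u=(b\cap x)\setminus c$ and $d=x\cap c$, and let $a\cap x$ be the resulting balanced set. On null atoms let $a$ agree with $b$. Then $a\sd b\subseteq c$. For every atom $x$, both $x\cap a$ and $x\setminus a$ are balanced. Let $\cF'$ be generated by $\cF$ and $a$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By CH, the sequences $(b_m,\tau_m)_{m\in\N}$, where $b_m\in\Sigma$ and $\tau_m$ is a finitely additive probability on $\cC$, can be listed as $(b^\alpha_m,\tau^\alpha_m)_m$ for $\alpha<\omega_1$. We construct finite balanced algebras $\cF^\alpha_m$ such that
\begin{equation}\label{eq:tower}
\cF^\alpha_m\subseteq\cF^\beta_m\quad\text{for almost all }m
\qquad(\alpha<\beta<\omega_1).
\end{equation}
Start with $\cF^0_m=\{\varnothing,\Omega\}$. At a successor, apply Lemma~\ref{lem:CHstep} to $\cF^\alpha_m$, $b^\alpha_m$ and $\tau^\alpha_m$, obtaining $\cF^{\alpha+1}_m$, $a^\alpha_m$ and $c^\alpha_m$. At a countable limit $\delta$, take $\alpha_1<\alpha_2<\cdots$ cofinal in $\delta$. Choose $1=m_1<m_2<\cdots$ such that $\cF^{\alpha_1}_m\subseteq\cdots\subseteq\cF^{\alpha_j}_m$ for $m\geqslant m_j$, and put $\cF^\delta_m=\cF^{\alpha_j}_m$ for $m_j\leqslant m<m_{j+1}$. Both steps preserve \eqref{eq:tower}.

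Define
\[
\cG=\bigcup_{\alpha<\omega_1}\{a\in\Sigma^\N:a_m\in\cF^\alpha_m\text{ for almost all }m\}.
\]
By \eqref{eq:tower}, this is an increasing union of algebras, each satisfying condition (a) of Section~\ref{sec:prelim}. Given $a^1,a^2,\ldots\in\cG$, there are one $\alpha$ and integers $p_1<p_2<\cdots$ with $a^j_m\in\cF^\alpha_m$ for $m\geqslant p_j$. Taking $j(m)=j$ for $p_j\leqslant m<p_{j+1}$ proves (b). Thus $\cG$ is diagonally closed.

Let $\nu_m\in\ba(\Sigma)$ have norm one. By \eqref{eq:norming}, there is $\alpha$ such that $|\nu_m(b^\alpha_m)|\geqslant3/8$ and $\tau^\alpha_m$ is the restriction of $|\nu_m|$ to $\cC$, for every $m$. The sequence $(a^\alpha_m)_m$ belongs to $\cG$, and
\[
|\nu_m(a^\alpha_m)|\geqslant|\nu_m(b^\alpha_m)|-|\nu_m|(c^\alpha_m)\geqslant\tfrac14.
\]
After normalisation, this verifies the hypotheses of both parts of Lemma~\ref{lem:product}. Hence $\cG$ has the Nikodym and Grothendieck properties.

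The families $\cG_n=\{a\in\cG:a_m\text{ is balanced for all }m\geqslant n\}$ increase and cover $\cG$. For fixed $n$, the measures $a\mapsto k\int_{a_n}\chi_k\,d\lambda$ have norm $k$, and almost all of them vanish at any given member of $\cG_n$. Thus no $\cG_n$ is a Nikodym set.
\end{proof}

\section{Further properties of the algebra}\label{sec:further}

We return to the algebra $\cA$ of Theorem~A. Let $\ell_0^\infty(\cA)$ be the span of the indicators of its members, with the supremum norm. A normed space is \emph{suprabarrelled} if every increasing sequence of linear subspaces covering it has a dense barrelled term.

\begin{corollary}
The space $\ell_0^\infty(\cA)$ is barrelled but not suprabarrelled.
\end{corollary}
\begin{proof}
Its dual is $\ba(\cA)$, so barrelledness is the Nikodym property. Let $E_n$ be the span of the indicators of the members of $\cA_n$. These subspaces increase and cover $\ell_0^\infty(\cA)$. The functionals $\mu_{n,k}$, $k\in\N$, are pointwise bounded on $E_n$. If $E_n$ were dense and barrelled, they would be norm bounded.
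\end{proof}

The same measures explain why Theorem~B needs a separate construction.

\begin{proposition}
The algebra $\cA$ does not have the Grothendieck property.
\end{proposition}
\begin{proof}
The measures $\rho_k(a)=\int_{a_k}\chi_1\,d\lambda$ on $\cM$ have norm one and are carried by disjoint members of $\cM$. They are therefore equivalent to the unit vector basis of $\ell_1$, and are not weakly null. By Lemma~\ref{lem:small}, they tend to zero at each member of $\cS_2$. By Lemma~\ref{lem:shares} and the Hahn--Banach theorem, the indicators of these members span a dense subspace of $\ell_0^\infty(\cM)$. Hence $(\rho_k)$ is pointwise null on $\cM$. Placing these measures on the first factor of $\cA$ proves the assertion.
\end{proof}

\begin{remark}
A norming statement such as Lemma~\ref{lem:shares} cannot be avoided, for a well-known reason. Suppose that an algebra $\cB$ with the Nikodym property is the increasing union of families $\cB_n$. For some $n$, every $\nu\in\ba(\cB)$ satisfies $\sup_{b\in\cB_n}|\nu(b)|\geqslant\|\nu\|/n$. Otherwise there would be measures $\nu_n$ of norm $n$ bounded by $1$ on $\cB_n$, and they would be pointwise bounded on $\cB$. A proper subalgebra is annihilated by a nonzero difference of point masses on the Stone space. Thus the families in Theorem~A could not have been subalgebras.
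\end{remark}

We do not decide whether Theorem~B holds in ZFC, or whether the strong Nikodym property implies the web Nikodym property.

\begin{thebibliography}{99}

\bibitem{BIVW} A.~Bogdanov, Y.~Ishai, E.~Viola and C.~Williamson, \emph{Bounded indistinguishability and the complexity of recovering secrets}, in: Advances in Cryptology, CRYPTO 2016, Part~III, Springer, 2016, 593--618.

\bibitem{DU} J.~Diestel and J.~J.~Uhl, Jr., \emph{Vector Measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{DFP} L.~Drewnowski, M.~Florencio and P.~J.~Pa\'ul, \emph{Barrelled subspaces of spaces with subseries decompositions or Boolean rings of projections}, Glasgow Math. J. \textbf{36} (1994), 57--69.

\bibitem{FLL} J.~C.~Ferrando, S.~L\'opez-Alfonso and M.~L\'opez-Pellicer, \emph{On Nikod\'ym and Rainwater sets for $ba(\mathcal R)$ and a problem of M.~Valdivia}, Filomat \textbf{33} (2019), 2409--2416.

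\bibitem{KLP} J.~K\k{a}kol and M.~L\'opez-Pellicer, \emph{On Valdivia strong version of Nikodym boundedness property}, J. Math. Anal. Appl. \textbf{446} (2017), 1--17.

\bibitem{KK} T.~Kania and J.~K\k{a}kol, \emph{Separable quotients of pointwise function spaces and relative consistency}, preprint (2026), arXiv:2609.19351.

\bibitem{LA} S.~L\'opez-Alfonso, \emph{On Schachermayer and Valdivia results in algebras of Jordan measurable sets}, RACSAM \textbf{110} (2016), 799--808.

\bibitem{Survey} S.~L\'opez-Alfonso, M.~L\'opez-Pellicer, S.~Moll-L\'opez and L.~M.~S\'anchez-Ruiz, \emph{A survey on Valdivia open question on Nikod\'ym sets}, Mathematics \textbf{10} (2022), article 2660.

\bibitem{LMM} S.~L\'opez-Alfonso, J.~Mas and S.~Moll, \emph{Nikodym boundedness property for webs in $\sigma$-algebras}, RACSAM \textbf{110} (2016), 711--722.

\bibitem{SN} S.~A.~Saxon and P.~P.~Narayanaswami, \emph{Metrizable (LF)-spaces, (db)-spaces, and the separable quotient problem}, Bull. Austral. Math. Soc. \textbf{23} (1981), 65--80.

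\bibitem{Sch} W.~Schachermayer, \emph{On some classical measure-theoretic theorems for non-sigma-complete Boolean algebras}, Dissertationes Math. \textbf{214} (1982).

\bibitem{Seever} G.~L.~Seever, \emph{Measures on $F$-spaces}, Trans. Amer. Math. Soc. \textbf{133} (1968), 267--280.

\bibitem{Tal} M.~Talagrand, \emph{Propri\'et\'e de Nikodym et propri\'et\'e de Grothendieck}, Studia Math. \textbf{78} (1984), 165--171.

\bibitem{Val79} M.~Valdivia, \emph{On certain barrelled normed spaces}, Ann. Inst. Fourier (Grenoble) \textbf{29} (1979), no.~3, 39--56.

\bibitem{Val13} M.~Valdivia, \emph{On Nikodym boundedness property}, RACSAM \textbf{107} (2013), 355--372.

\bibitem{YH} K.~Yosida and E.~Hewitt, \emph{Finitely additive measures}, Trans. Amer. Math. Soc. \textbf{72} (1952), 46--66.

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

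\end{thebibliography}
\end{document}
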